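# Peak heights, stickiness and anomalous transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a chaotic sea, let the maximum of the distribution of finite-time averages grow like $n^\alpha$, and the variance of the corresponding sums like $n^\beta$. Leoncini, Chandre and Ourrad proposed the law $\alpha=1-\beta/2$. We prove that, on any chaotic sea and for any Hölder observable, pure power laws can obey it only if $\beta=0$ or $1$. When long flights are ballistic, we determine the height of the central peak from the variance curve alone, without assuming power laws. It follows that
$$\frac{2-\beta}{3-\beta}\le\alpha\le\max\Big\{\frac{2-\beta}{3-\beta},\ \beta-1\Big\}.$$
Every such pair with $1<\beta<2$ is realised by the arc length of a Hamiltonian flow with mixed phase space. In this class, $\beta$ therefore determines $\alpha$ exactly when $\beta\le(5-\sqrt5)/2$.

*Keywords:* dynamical systems; Hamiltonian chaos; concentration functions.

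## Version française abrégée

Nous montrons que deux lois de puissance pures ne peuvent vérifier $\alpha=1-\beta/2$ sur une mer chaotique que si $\beta$ vaut $0$ ou $1$. Lorsque les vols sont balistiques, la largeur $a$ du pic central est donnée par $a^2\asymp nD(a)$, où $D$ est le coefficient de diffusion à temps fini. Les pics de collage peuvent dépasser le pic central dès que $\beta>(5-\sqrt5)/2$. Des flots hamiltoniens réalisent tous les couples d'exposants superdiffusifs permis par nos bornes.

## 1. Introduction

Let $H(p,q,t)$ be a Hamiltonian of period one in time. Along a chaotic trajectory, the mean speed
$$\frac1n\int_0^n\sqrt{\dot q^2+\dot p^2}\,dt\tag{1}$$
converges to its ergodic average, so its distribution develops a peak of growing height $n^\alpha$. Leoncini, Chandre and Ourrad [1] related this exponent to the growth $n^\beta$ of the variance of the length. Neglecting the tails of the distribution, they obtained
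$$\alpha=1-\beta/2,\tag{2}$$
and tested it on a perturbed pendulum. A numerical exception was later found in the standard map [2], where a relation between $\alpha$ and the moments of order close to zero was conjectured. We ask what $\beta$ itself says about $\alpha$.

For Lévy walks, whose flights are independent with tail $n^{-\gamma}$, the relevant scales are well known [3,4]. They are $n^{1/\gamma}$ for the bulk, $n^{3-\gamma}$ for the variance and $n^{1-\gamma}$ for the mass of the ballistic peaks. The two curves in the abstract can be guessed from them. For deterministic systems, moment bounds are known under polynomial tail assumptions [5]. A stable local limit theorem was recently proved under regular variation [6]. It concerns the bulk, and orbits that start and end away from the sticky sets, so it does not control the maximum.

We first treat an arbitrary chaotic sea, with no assumption on sticking times (Theorem 1). We then obtain the law that replaces (2) for ballistic flights, without regular variation (Theorem 2). Finally, we show that its bounds are optimal for the observable (1) itself (Theorem 3).

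## 2. Definitions

We take $H$ of class $C^{2+\eta}$, for some $\eta>0$, on the plane or the cylinder, and write $T$ for its period map. A *chaotic sea* is a bounded invariant set $\Lambda$ of positive area on which normalised area $\mu$ is ergodic and has a positive Lyapunov exponent. Let $w$ be a Hölder observable, for instance the length travelled in one period, and let $\bar w$ be its mean. Put
$$v=w-\bar w,\qquad S_n=\sum_{j<n}v\circ T^j,\qquad M_2(n)=\int S_n^2\,d\mu,\qquad D(n)=\frac{M_2(n)}n .$$

For an event $E$, let $Q(X;E)=\sup_x\mu(E\cap\{x\le X\le x+1\})$, and omit $E$ when it is the whole space. The peak height is
$$\rho(n)=n\,Q(S_n).$$
This is the maximum of the histogram of time averages with bins of width $1/n$. Some binning is needed because the exact density may be unbounded. When they exist, the exponents are defined by $\rho(n)=n^{\alpha+o(1)}$ and $M_2(n)=n^{\beta+o(1)}$.

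The letters $c,C$ denote positive constants, and $\asymp$ means equality up to such constants. Chebyshev's inequality gives $\rho(n)\ge cn/(1+\sqrt{M_2(n)})$. Thus (2) asserts that Chebyshev's bound is sharp.

**Towers.** Let $F$ be the shift on a topologically mixing two-sided Markov shift $\Omega$, with countable alphabet, whose transition matrix has finitely many distinct rows. A function on $\Omega$ is *regular* if, for some $\theta<1$, it varies by at most $C\theta^N$ between sequences agreeing at the indices $|i|\le N$, for all $N\ge0$. Let $P$ be an invariant Gibbs probability for a regular potential, with expectation $\mathbb E$. The one-sided shift is then a mixing Gibbs–Markov map [7,8].

Let $\tau(\omega)=\tau(\omega_0)$ be a positive integer with finite mean $\bar\tau$, such that the total durations of periodic words have greatest common divisor one. The tower is $\{(\omega,\ell):0\le\ell<\tau(\omega)\}$, with measure $\bar\tau^{-1}P$ on each level. Points climb one level per step and go from the top to $(F\omega,0)$. One climb is a *flight*.

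The tower *represents* $(\Lambda,w)$ if it has $(\Lambda,T,\mu)$ as a factor and the partial sums $\sum_{j<\ell}v(\omega,j)$, $\ell\le\tau$, are regular uniformly in $\ell$. We keep the notation $T,\mu,v$ on the tower. The sum of $v$ over a whole flight is $V(\omega)$, so $\mathbb EV=0$ and $|V|\le C\tau$.

Changing $S_n$ by a uniformly bounded amount changes $Q(S_n;E)$ by a bounded factor and $\sqrt{M_2}$ by a bounded amount. We use this freely. The following consequence of Sarig's coding shows that a tower is always available; see also [9].

**Lemma.** *Every chaotic sea with a Hölder observable is represented by a tower, after passing if necessary to a power of $T$ on a cyclic component.*

*Proof.* Cutting off $H$, we may regard $T$ as a diffeomorphism of a closed surface. By Pesin's formula, $\mu$ has positive entropy. By [10], it lifts to an ergodic measure on a countable Markov shift, through a Hölder factor map which preserves the entropy of invariant measures. The logarithm of the unstable Jacobian is bounded and Hölder on that shift.

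Pesin's formula and Ruelle's inequality show that the lift is an equilibrium measure for minus this function. By [11], it is the Ruelle–Perron–Frobenius measure of an irreducible component. If that component has period $N$, we pass to $T^N$ on one cyclic class. Since $S_n\circ T-S_n$ is bounded, this changes none of the orders of magnitude above.

The first return to a fixed symbol is now a full shift with a Gibbs measure, and its return time is integrable by Kac's lemma. For sequences of return words agreeing at $|i|\le N'$, partial sums of $v$ differ by at most $C\sum_j\theta^{N'+\min(j,\tau-j)}\le C\theta^{N'}$. ∎

By Sinai's lemma, $V$ differs by the coboundary of a bounded function from a regular function $V'$ of $(\omega_i)_{i\ge0}$. For each symbol $\mathsf a$, freeze $v$ on the levels $\ell\ge1$ at its values over one reference point of $[\mathsf a]$. Choose its value on level zero so that the flight sum is $V'$. The new observable is bounded, and $S_n$ changes by $O(1)$. In Sections 3.1 and 3.2 we use it, still writing $v$ and $V$, and work on the one-sided tower.

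**Ballistic flights.** Put $W(r)=\mathbb E[\tau\min(\tau,r)]$. We say that *flights are ballistic* if, for some representing tower,
$$\mathbb E\tau^2=\infty,\qquad W(r)\le C\,\mathbb E[V^2;\tau\le r]\quad\text{for large }r.\tag{B}$$
This condition is unaffected by the reduction just made. It holds, for example, if
$$P(\tau>r)\le Cr^{-\gamma},\qquad P(|V|>r)\ge cr^{-\gamma},\qquad 1<\gamma<2.\tag{3}$$
Indeed, $W(r)\le Cr^{2-\gamma}$, while $\mathbb E[V^2;\tau\le r]\ge\delta^2r^2\big(P(|V|>\delta r)-P(\tau>r)\big)\ge cr^{2-\gamma}$ for a small fixed $\delta$. Condition (B) also allows log-periodic tails, crossovers between exponents and infinitely many flight speeds.

Finally, let
$$a_n=\min\{a\in\mathbb N:\ a\ge\sqrt n,\ a^2\ge nD(a)\}.\tag{4}$$
Law (2) amounts to taking $\sqrt{nD(n)}$ as the width of the peak. In (4), the diffusion coefficient is read at the shorter time needed by one flight to cross the peak.

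## 3. Results

### 3.1. Arbitrary chaotic seas

**Theorem 1.** *Let $\Lambda$ be a chaotic sea and $w$ a Hölder observable.*

*(a) If $M_2(n)\asymp n^\beta$ with $\beta>0$ and $\beta\ne1$, then $\rho(n)/n^{1-\beta/2}\to\infty$. In particular, $\rho(n)\asymp n^\alpha$ forces $\alpha>1-\beta/2$.*

*(b) If $M_2(n)=O(n^\beta)$ with $\beta\ge1$, and some representing tower has $P(\tau>r)=O(r^{-\gamma})$ with $1<\gamma\le2$, then*
$$\rho(n)\ge c\,n^{1-\beta/2+(\beta-1)(\gamma-1)/(2\gamma)}.$$

The proof uses Bernstein's blocks, as do Ibragimov's theorem on variances of mixing sums [12] and Yoshihara's concentration estimates [13].

*Proof.* The *itinerary* of an orbit is its sequence of pairs (symbol, level). Let $\epsilon(g)$ be the total variation distance between the joint law of the itineraries at times $\le0$ and $\ge g$ and the product of their laws.

Condition on a finite past ending at $(\mathsf a,\ell)$. The orbit reaches the base at time $i=\tau(\mathsf a)-\ell$. By bounded distortion, its density there is uniformly bounded and uniformly regular. Such densities form a precompact set in $L^1$, and the tower is exact, so they converge uniformly to equilibrium. Under the tail bound in (b), the distance after $j$ steps is $O(j^{1-\gamma})$ [14,16]. Discarding the event $i>g/2$, we get $\epsilon(g)\to0$ in general, and $\epsilon(g)=O(g^{1-\gamma})$ in (b).

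The itineraries of $K$ blocks separated by gaps of length $g$ are within $K\epsilon(g)$ of being independent. By regularity, the sum of $v$ over a block is within $C$ of its conditional expectation given the itinerary of that block.

*The case $\beta\ge1$.* Let $\sqrt n\le r\le n$ satisfy $(n/r)\epsilon(r)\le1/16$. Cut $[0,n)$ into $K\le2n/r$ blocks of length $r$, the last possibly shorter. The conditional expectations of the block sums are centred, with variances at most $Cr^\beta$.

The even blocks are within $1/8$ of being independent. By Chebyshev's inequality, their total exceeds $C\sqrt{Kr^\beta}$ in modulus with probability at most $1/4$. The same holds for the odd blocks. The accumulated error $CK$ is also $O(\sqrt{Kr^\beta})$, since $K\le2r$. Half of the mass of $S_n$ therefore lies in an interval of length $C\sqrt{nr^{\beta-1}}$, and
$$\rho(n)\ge c\,n^{1-\beta/2}(n/r)^{(\beta-1)/2}.$$
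For (a), take $r=\lceil\delta n\rceil$, let $n\to\infty$, and then let $\delta\to0$. For (b), take $r=\lceil Cn^{1/\gamma}\rceil$.

*The case $0<\beta<1$.* Suppose that $Q(S_r)\le C_1r^{-\beta/2}$ along a sequence $r\to\infty$, and put $\Delta=r^{\beta/2}/(4C_1)$. Fix $K$, and then $g$ with $K\epsilon(g)\le K^{-1/2}$. For $i<K$, let $Z_i$ be the conditional expectation attached to the block $[ir,(i+1)r-g)$. It is within $C(g+1)$ of $S_r\circ T^{ir}$. For large $r$, its law thus gives mass at most $1/2$ to any interval of length $\Delta$.

By the Kolmogorov–Rogozin inequality [18], a sum of $K$ independent such variables gives each such interval mass at most $C/\sqrt K$. Hence, for large $r$, $S_{Kr}$ gives mass at most $C/\sqrt K$ to any interval of length $\Delta/2$, with $C$ independent of $K$. But by Chebyshev's inequality, $CK^{\beta/2}$ of these intervals carry half of its mass. So $1/2\le CK^{(\beta-1)/2}$, which fails for large $K$. ∎

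### 3.2. The law for ballistic flights

Let $\mathcal T_n$ be the set of *trapped* points, which do not visit the base at the times $1,\dots,n$. Put
$$\rho_{\rm c}(n)=nQ(S_n;\mathcal T_n^c),\qquad \rho_{\rm tr}(n)=nQ(S_n;\mathcal T_n),$$
so that $\rho\asymp\rho_{\rm c}+\rho_{\rm tr}$.

**Theorem 2.** *If flights are ballistic, then $D(n)\asymp W(n)$ and*
$$\rho_{\rm c}(n)\asymp\frac n{a_n},\qquad \rho_{\rm tr}(n)\le C\,D(n).\tag{5}$$
*If the exponents exist, then $1\le\beta<2$ and*
$$\frac{2-\beta}{3-\beta}\le\alpha\le\max\Big\{\frac{2-\beta}{3-\beta},\ \beta-1\Big\}.\tag{6}$$
*In particular, $\alpha=(2-\beta)/(3-\beta)$ whenever $\beta\le(5-\sqrt5)/2\approx1.382$.*

We use the operator renewal method of Sarig and Gouëzel [15–17]. Condition (B) plays the part of Feller's stochastic compactness condition for independent sums [19].

*Proof.* **Step 1: scales.** The function $W$ is concave, increasing and unbounded. By (B) and $|V|\le C\tau$, there is $\delta\in(0,1)$ such that, for almost every large $r$,
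$$rW'(r)=W(r)-\mathbb E[\tau^2;\tau\le r]\le(1-\delta)W(r).$$
So $W(r)/r^{1-\delta}$ is eventually nonincreasing. The function $\psi(t)=t^2W(1/|t|)=\mathbb E\min(t^2\tau^2,|t|\tau)$ therefore satisfies
$$\psi(st)\ge cs^{1+\delta}\psi(t)\qquad(s\ge1,\ |st|\le1).$$
Define $b_n\ge1$ by $n\psi(1/b_n)=1$, that is, $b_n^2=nW(b_n)$, and put $b_0=1$. The last inequality gives $b_n/b_j\le C(n/j)^{1/(1+\delta)}$ for $1\le j\le n$, and
$$\int_{-1}^1\frac{dt}{1+j\psi(t)}\le\frac C{b_j},\qquad\sum_{j\le n}\frac1{b_j}\le\frac{Cn}{b_n}.\tag{7}$$

**Step 2: renewal operators.** Let $L$ be the transfer operator of $(F,P)$ on the Banach space of bounded regular functions, with $\theta$ fixed close to one. For $|z|\le1$, set $\mathcal L(z,t)\phi=L(z^\tau e^{itV}\phi)$. We use the following standard facts [7,15–17].

- $L$ has a spectral gap, and $\|L(1_{[\mathsf a]}\phi)\|\le CP[\mathsf a]\,\|1_{[\mathsf a]}\phi\|$. Since $\tau$ is integrable, $\mathcal L$ is $C^1$ in $(z,t)$.
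- The spectral radius of $\mathcal L(z,t)$ is at most $|z|$, and $\mathrm{Id}-\mathcal L(z,0)$ is invertible for $z\ne1$.
- Near $(1,0)$ there is a simple eigenvalue $\lambda$ with projection $\Pi$, both $C^1$, and $(\mathrm{Id}-\mathcal L)^{-1}=(1-\lambda)^{-1}\Pi+O(1)$. At $(1,0)$ we have $\lambda=1$, $\partial_z\lambda=\bar\tau$ and $\Pi=\mathbb E$.

Let $\phi_t=1+O(t)$ be the eigenfunction at $(1,t)$ with mean one. Then
$$\lambda(1,t)=\mathbb E e^{itV}+\mathbb E[(e^{itV}-1)(\phi_t-1)]=\mathbb Ee^{itV}+O(t^2).$$
As $V$ is centred, $|1-\mathbb Ee^{itV}|\le C\psi(t)$. By (B),
$$\mathbb E(1-\cos tV)\ge ct^2\,\mathbb E[V^2;\tau\le c/|t|]\ge c\psi(t).$$
Since $t^2=o(\psi(t))$, both the real part and the modulus of $1-\lambda(1,t)$ are comparable to $\psi(t)$. Moreover,
$$1-\lambda(e^{i\vartheta},t)=1-\lambda(1,t)-i\bar\tau\vartheta+o(|\vartheta|)\qquad\text{as }(\vartheta,t)\to0.$$
Hence, for some $t_0\le1$,
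$$\|(\mathrm{Id}-\mathcal L(e^{i\vartheta},t))^{-1}\|\le\frac C{|\vartheta|+\psi(t)}\qquad(|\vartheta|\le\pi,\ 0<|t|\le t_0).$$

Write $(\mathrm{Id}-\mathcal L(z,t))^{-1}=\sum_jU_j(t)z^j$. The operator $U_j(t)$ collects the strings of complete flights of total duration $j$. One integration by parts on the unit circle gives
$$\|U_j(t)\|\le\frac Cj\int_{-\pi}^{\pi}\frac{d\vartheta}{(|\vartheta|+\psi(t))^2}\le\frac C{j\psi(t)}.$$
Strings of duration $j$ define disjoint cylinders, so the Gibbs property also gives $\|U_j(t)\phi\|_\infty\le C\|\phi\|_\infty$. Thus
$$\|U_j(t)\phi\|_\infty\le\frac{C\|\phi\|}{1+j\psi(t)}.\tag{8}$$

**Step 3: upper bound on $\rho_{\rm c}$.** Consider the orbits which start in a flight with symbol $\mathsf a$, reach the base at time $i\ge1$, perform complete flights for a time $j\ge0$, and end at level $l$ of a flight with symbol $\mathsf b$. Here $i+j+l=n$, $\tau(\mathsf a)\ge i$ and $\tau(\mathsf b)>l$.

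On this event, $S_n$ is the sum over the complete flights, plus a constant, plus $O(1)$. The law of that sum, restricted to the event, has Fourier transform
$$\bar\tau^{-1}\int_{[\mathsf b]}U_j(t)L1_{[\mathsf a]}\,dP.$$
Esseen's inequality [18] bounds the mass of any unit interval by $C$ times the integral of the modulus of this transform over $|t|\le t_0$. By (7) and (8), that mass is at most $CP[\mathsf a]P[\mathsf b]/b_j$. With $P_i=P(\tau\ge i)$, we obtain
$$Q(S_n;\mathcal T_n^c)\le C\sum_{i+j+l=n}\frac{P_iP_{l+1}}{b_j}.$$
The terms with $j\ge n/2$ contribute at most $C/b_n$, because $\sum_iP_i=\bar\tau$. For $j<n/2$, either $i$ or $l$ exceeds $n/4$, so $\sum_{i+l=n-j}P_iP_{l+1}\le C/n$. By (7), these terms also contribute at most $C/b_n$.

**Step 4: lower bound on $\rho_{\rm c}$.** The function $\chi=\sum_{j\ge1}L^jV$ is bounded, and $Z=V+\chi-\chi\circ F$ satisfies $LZ=0$. So the $Z\circ F^j$ are reverse martingale differences. Split $Z$ according to whether $\tau\le b_n$, and subtract from each part its conditional mean. This gives
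$$\mathbb E\Big|\sum_{j<n}Z\circ F^j\Big|\le C\sqrt{n\,\mathbb E[\tau^2;\tau\le b_n]}+Cn\,\mathbb E[\tau;\tau>b_n]\le Cb_n.$$
By Doob's inequality, $b_n^{-1}\max_{N\le n}|\sum_{j<N}V\circ F^j|$ is tight.

Under $\mu$, the first visit to the base has the bounded density $L\tau/\bar\tau$. By stationarity, the durations of the flights in progress at times $0$ and $n$ are tight. Hence $S_n/b_n$ is tight. Since $\mu(\mathcal T_n)\to0$, we get $Q(S_n;\mathcal T_n^c)\ge c/b_n$.

**Step 5: the variance.** Split $\int v\,(v\circ T^j)\,d\mu=c_j^0+c_j^1$ into the integrals over $\mathcal T_j$ and its complement. Accordingly,
$$M_2(n)=M^0(n)+2\sum_{j<n}(n-j)c_j^1,$$
where $M^0(n)$ is the expected sum of the squares of the pieces obtained by cutting $S_n$ at visits to the base.

As $|c_j^0|\le C\,\mathbb E(\tau-j)_+$, we have $M^0(n)\le CnW(n)$. Keeping only complete flights which begin before time $n/2$ and last at most $n/2$, we also have
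$$M^0(n)\ge cn\,\mathbb E[V^2;\tau\le n/2]\ge cnW(n).$$

For the other term, put $V_z^+=\sum_{\ell<\tau}z^\ell v(\cdot,\ell)$ and $V_z^-=\sum_{\ell<\tau}z^{\tau-\ell}v(\cdot,\ell)$. The decomposition of Step 3 gives
$$\hat c(z):=\sum_jc_j^1z^j=\bar\tau^{-1}\,\mathbb E\big[V_z^+\,(\mathrm{Id}-\mathcal L(z,0))^{-1}LV_z^-\big].$$
Let $\varepsilon=|1-z|$. Both $\|LV_z^-\|$ and $\mathbb E|V_z^+|$ are bounded. Since $|V_z^\pm-V|\le C\tau\min(\varepsilon\tau,1)$, we have $|\mathbb EV_z^\pm|\le C\varepsilon W(1/\varepsilon)$. Near $z=1$, we have $|1-\lambda(z,0)|\asymp\varepsilon$ and $\Pi(z,0)=\mathbb E+O(\varepsilon)$. Therefore
$$|\hat c(z)|\le C+C\varepsilon W(1/\varepsilon)^2.$$
Now $\varepsilon W(1/\varepsilon)\to0$ as $\varepsilon\to0$, while $W(n)\to\infty$. So $\hat c=o(W(n))$ uniformly on $|z|=1-1/n$. Our sum is the $n$th coefficient of $z\hat c(z)/(1-z)^2$, and the integral of $|1-z|^{-2}$ over that circle is $O(n)$. By Cauchy's formula, the sum is $o(nW(n))$. Thus $D(n)\asymp W(n)$.

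**Step 6: conclusion.** Since $W(r)/r$ is nonincreasing, (4) now gives $a_n\asymp b_n$. Also,
$$\rho_{\rm tr}(n)\le n\mu(\mathcal T_n)\le n\,\mathbb E(\tau-n)_+\le W(n).$$
This proves (5). If $\beta$ exists, Step 1 gives $1\le\beta<2$, and $a_n=n^{1/(3-\beta)+o(1)}$. This yields (6). The two terms in its maximum agree when $\beta^2-5\beta+5=0$. ∎

### 3.3. Hamiltonians with mixed phase space

**Theorem 3.** *Let $1<\beta<2$ and let $\alpha$ satisfy (6). There is a time-periodic Hamiltonian on the plane, of class $C^{2+\eta}$ for some $\eta>0$, with the following properties.*

- *A disc with three smaller discs removed is a chaotic sea, and the period map is integrable on its complement.*
- *For the arc length, flights are ballistic, $M_2(n)\asymp n^\beta$ and $\rho(n)\asymp n^\alpha$.*

Put $\gamma=3-\beta$ and $d=\gamma/(\gamma-1)>2$. For each real $k\in[1,d-1]$, we construct $H$ with
$$M_2(n)\asymp n^{\beta},\qquad\rho(n)\asymp n^{1/d}+n^{1-1/k}.\tag{9}$$
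This suffices, since $1/d=(2-\beta)/(3-\beta)$ and $1-1/k$ ranges over $[0,\beta-1]$. The Hamiltonian will be $C^\infty$ when $d$ and $k$ are integers.

We use Katok's slowing of a toral automorphism [20], with the fixed points opened into discs as in [21]. Towers for Katok's map were built in [22]. We need finer estimates along flights, and derive them in cross coordinates [23].

*Proof.* **Step 1: the map.** The automorphism $A=\begin{pmatrix}5&2\\2&1\end{pmatrix}$ of the torus has eigenvalues $e^{\pm\nu}$. It fixes the four points $O_0,\dots,O_3$ with $2O_i=0$. Let $x,y$ be orthonormal unstable and stable coordinates centred at $O_i$, and let $u=x^2+y^2$.

Take an Adler–Weiss Markov partition, intersect its images under the maps $z\mapsto O_i\pm z$, and refine by iterates of $A$. We obtain a Markov partition into small rectangles, in which each $O_i$ is the common corner of four rectangles. Up to signs, a corner rectangle is $[0,l]\times[0,l']$. Its strip $x\le e^{-\nu}l$ is mapped into the same rectangle. We call this transition a *loop*.

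Let $l_0$ be the shortest side in the partition, and let $u_0=e^{-4\nu}l_0^2$. At $O_0$, choose a nondecreasing $f(u)$, smooth for $u>0$, equal to $u^{1/\gamma}$ near zero and to $1$ for $u\ge u_0$. At the other three points take $f=1$. Let $G$ be the time-one map of
$$\dot x=\nu f(u)x,\qquad\dot y=-\nu f(u)y\tag{10}$$
on the loop strips, and let $G=A$ elsewhere.

The two maps differ only in $|x|<e^{-2\nu}l_0$, $|y|<e^{-\nu}l_0$, and the flow preserves quadrants. So $G$ has the same Markov partition. It is smooth away from $O_0$, commutes with $z\mapsto-z$, and preserves the finite area form $dx\wedge dy/f$.

**Step 2: the Hamiltonian.** Remove the $O_i$ and identify $z$ with $-z$. Near each puncture, let $\varphi$ be twice the polar angle and let $I=\int_0^udu'/(4f(u'))$. The area form is $dI\wedge d\varphi$. Adding the circles $I=0$ gives a sphere with four holes.

By Moser's theorem [24], this surface is symplectomorphic to a round disc with three round holes, which we call $\Lambda$. We may arrange that near each boundary circle, $I=|r^2-r_i^2|/2$ and $\pm\varphi$ is the polar angle. We let $O_0$ correspond to a hole concentric with the outer circle, with boundary $\Gamma$.

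The flow (10) has Hamiltonian $\nu xy=\frac\nu2u(I)\sin\varphi$. Here $u=(4I/d)^d$ near $\Gamma$, and $u=4I$ near the other circles. Continue these functions to $I<0$, by the same formula if the exponent is an integer and by zero otherwise, and cut them off. Add a rotation near the centre of each hole, and call the result $H_1$.

On $\Lambda$ we have $G=\Phi\circ T_1$, where $T_1$ is the time-one map of $H_1$. The map $\Phi$ is smooth, preserves area and is the identity near $\partial\Lambda$. Extend it by the identity. On the annulus between $\Gamma$ and the outer circle, $\Phi$ is isotopic relative to the boundary to a power of a Dehn twist, which a radial Hamiltonian generates. Moser's argument makes the isotopy area preserving. As the plane is simply connected, $\Phi$ is generated by a smooth time-dependent $H_2$ whose vector field vanishes near $\Gamma$.

Let $H_3$ be a radial Hamiltonian supported near $\Gamma$, with speed $|\nabla H_3|=I^k/2$ for small $I\ge0$, continued to $I<0$ by the same rule. During one period, run $H_3$, $-H_3$, $H_1$ and $H_2$ in turn, with time changes that are flat at the junctions. Time changes do not alter lengths.

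The resulting $H$ has the stated smoothness. Its period map is $G$ on $\Lambda$ and the integrable map $T_1$ outside. The length $w$ per period is Lipschitz on $\Lambda$, with $\bar w>0$, and near $\Gamma$
$$w=I^k+(\text{length in }\Lambda\text{ of the orbit of (10) over unit time}).\tag{11}$$

**Step 3: the tower.** We work on the torus. The symbols are the transitions other than loops, with $\tau=1$, and the maximal runs of $j\ge1$ loops, with $\tau=j$. We call the latter *passages*.

The successors of a symbol depend only on its final rectangle and on whether it is a passage. The shift is irreducible. A passage of duration one can be inserted into a loop-free cycle through a corner rectangle, so both aperiodicity conditions hold. The base is the complement of the corner boxes $[0,e^{-\nu}l]\times[0,e^{-\nu}l']$, and $P$ is normalised Lebesgue measure on it. We check that $P$ is Gibbs.

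A symbol takes an initial point $(x_0,y_0)$ to a final point $(x_1,y_1)$. Its *cross map* is $(x_1,y_0)\mapsto(x_0,y_1)$, with derivative $\begin{pmatrix}J&B_1\\B_2&J\end{pmatrix}$. We claim that, uniformly over all symbols,
$$J+|B_i|\le e^{-\nu},\qquad \log J,\ B_1,\ B_2\ \text{ are Lipschitz}.\tag{12}$$
For a transition which is not a loop, $J=e^{-\nu}$ and $B_i=0$.

For a passage, the domain is $[e^{-\nu}l,l]\times[e^{-\nu}l',l']$. Put $h=xy$ and $s=\frac12\log(x/y)$. Then $h$ is conserved, $u=2h\cosh2s$ and $\dot s=\nu f(u)$. With $\xi=x_1y_0$, a passage has duration $j$ exactly when
$$\Theta(h)=j-\frac{\log\xi}{\nu},\qquad\text{where}\quad\nu\Theta(h)=\log\frac1h+\int_{\mathbb R}\Big(\frac1{f(u)}-1\Big)ds.$$
Differentiation gives
$$-\nu h\Theta'(h)=1+\int_{\mathbb R}\frac{uf'(u)}{f(u)^2}\,ds.\tag{13}$$
Therefore $|\Theta'|\asymp1/(hf(h))$ and $|\Theta''|\le C/(h^2f(h))\le C\Theta'^2$ for bounded $h$. At $O_0$, we also have $\Theta(h)\asymp h^{-1/\gamma}$ as $h\to0$.

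Since $x_0=h/y_0$ and $y_1=h/x_1$, we find
$$J=\frac{dh}{d\xi}=\frac{\zeta h}\xi,\qquad B_1=-\frac{(1-\zeta)h}{y_0^2},\qquad B_2=-\frac{(1-\zeta)h}{x_1^2},\qquad \zeta=\frac1{\nu h|\Theta'|}\in(0,1].$$
If the hyperbola avoids the slowed disc, then $\zeta=1$ and $h/\xi=e^{-\nu j}$. Otherwise $h<u_0$, and each of $h/\xi$, $h/y_0^2$, $h/x_1^2$ is at most $e^{-2\nu}$. Also, $d\log J/d\xi=-1/\xi-J\Theta''/\Theta'$ is bounded. This proves (12).

By (12) and the contraction principle, each admissible sequence determines a unique orbit. Its cross coordinates at index zero change by $O(e^{-\nu N})$ if the symbols with $|i|\le N$ are kept.

Similarly, a cylinder of length $N$ is parametrised by $(x_N,y_0)$ in one of finitely many rectangles. Its area is $\iint|\partial x_0/\partial x_N|\,dx_Ndy_0$. Let $\kappa_i$ be the slope of the $i$th image of a horizontal segment. Then
$$\frac{\partial x_0}{\partial x_N}=\prod_{i<N}\frac{J_i}{1-B_{1,i}\kappa_i},\qquad\kappa_{i+1}=B_{2,i}+\frac{J_i^2\kappa_i}{1-B_{1,i}\kappa_i},\qquad\kappa_0=0.$$
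By (12), this recursion preserves $[-1,1]$ and contracts it by $e^{-2\nu}$. Its bi-infinite solution $\kappa_i^*$ is thus a regular function of the sequence, and $|\kappa_i-\kappa_i^*|\le e^{-2\nu i}$. It follows that $P$ is Gibbs for the regular potential $\log\big(J/(1-B_1\kappa^*)\big)$.

In particular, a symbol has probability comparable to $J$. For a passage of duration $j$ at $O_0$, this is comparable to $hf(h)\asymp j^{-\gamma-1}$. At the other points it is exponentially small in $j$. The tower is mixing, has positive entropy, and is a two-to-one extension of the map on $\Lambda$. By Ruelle's inequality, $\Lambda$ is a chaotic sea.

**Step 4: regularity of the length.** Strips which are not loops stay away from the $O_i$, so $w$ is Lipschitz on them. For a passage, let $\partial$ denote differentiation in either cross coordinate, and let the index $i$ now count iterates within the passage. The flow time from the diagonal is
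$$\sigma(h,s)=\int_0^s\frac{ds'}{\nu f(2h\cosh2s')}.$$
By (13), $|\partial_h\sigma|\le|\Theta'|$. Moreover $|\partial h|\le C/|\Theta'|$. At the initial point, $f=1$ and $s_0=\frac12\log(h/y_0^2)$ has bounded derivatives. Differentiating $\sigma(h,s_i)=\sigma(h,s_0)+i$ therefore gives $|\partial s_i|\le Cf(u_i)$. Since $|\partial\log h|\le Cf(h)\le Cf(u_i)$, we deduce
$$|\partial I_i|\le Cu_i,\qquad|\partial\varphi_i|\le\frac{Cf(u_i)}{\cosh2s_i}.$$
These bounds vary by bounded factors in unit time. Using $dt=ds/(\nu f)$ and $u/f(u)\le Cu^{1/d}$, we get
$$\sum_i\big(|\partial I_i|+|\partial\varphi_i|\big)\le C\int\Big((2h\cosh2s)^{1/d}+\frac1{\cosh2s}\Big)ds\le C,$$
because the integral runs over a range where $2h\cosh2s$ is bounded. Partial sums of $w$ are thus uniformly Lipschitz in the cross coordinates, and the tower represents $(\Lambda,w)$.

**Step 5: the exponents.** During a passage at $O_0$, the angle $\varphi$ is monotone and $I$ has a single minimum. So the orbit of (10) has bounded length in $\Lambda$. It also spends a bounded time outside any given neighbourhood of $\Gamma$. By (11), any $n$ consecutive iterates of the passage satisfy
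$$S_n=\Sigma_n-n\bar w+O(1),\qquad\Sigma_n=\sum_{i<n}I_i^k=o(n).\tag{14}$$
Hence (3) holds and $W(r)\asymp r^{2-\gamma}$. Theorem 2 gives $M_2(n)\asymp n^\beta$ and $\rho_{\rm c}(n)\asymp n^{1/d}$.

It remains to prove $Q(S_n;\mathcal T_n)\asymp n^{-1/k}$. Trapping at $O_1,O_2,O_3$ has exponentially small probability. By (14), we need only consider $\Sigma_n$ near $O_0$.

For the lower bound, note that $|\dot I|\le CI^d$. As $k\le d-1$, a point with $I\le\delta n^{-1/k}$ keeps $I\le2\delta n^{-1/k}$ up to time $n+1$, for a small fixed $\delta$. Such points are trapped, have $\Sigma_n\le1$, and fill an area comparable to $n^{-1/k}$.

For the upper bound, let $u_*$ bound $u$ on the corner rectangles. Let $E$ be the set of points of one quadrant whose orbits stay in $u\le u_*$ up to time $n$. In the coordinates $(h,\sigma)$, the area is $\nu\,dh\,d\sigma$ and the flow translates $\sigma$.

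Because $f$ is nondecreasing, $|s|$ is nondecreasing in $h$ at fixed $\sigma$. So $h\,\partial_h\log u\ge1$, and the sections of $E$ at fixed $\sigma$ are intervals starting at $h=0$. Since $d\log I/d\log u\ge c$, we have $h\,\partial_h\Sigma_n\ge c\Sigma_n$ on $E$. For $m\ge0$, the set $\{m\le\Sigma_n\le m+1\}$ therefore occupies a fraction at most $C/(m+1)$ of each section of $E\cap\{\Sigma_n\le m+1\}$.

On this last set, at least half of the $n$ iterates have $I^k\le2(m+1)/n$. Invariance of area and Markov's inequality bound its measure by $C((m+1)/n)^{1/k}$. Since $k\ge1$,
$$\mu\big(E\cap\{m\le\Sigma_n\le m+1\}\big)\le\frac C{m+1}\Big(\frac{m+1}n\Big)^{1/k}\le Cn^{-1/k}.$$
This proves (9). ∎

Table 1 lists three $C^\infty$ cases. The first two have the same period map. In the last two, the criterion of [1,2], which compares $\alpha$ with $1/2$, would indicate diffusion and subdiffusion respectively. Both are in fact superdiffusive, and the maximum is a sticking peak.

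| $(d,k)$ | $(3,1)$ | $(3,2)$ | $(4,3)$ |
|---|---|---|---|
| $\alpha$ | $1/3$ | $1/2$ | $2/3$ |
| $\beta$ | $3/2$ | $3/2$ | $5/3$ |
| $1-\beta/2$ | $1/4$ | $1/4$ | $1/6$ |

*Table 1. Exact exponents of the arc length, from (9).*

We have shown that pure power laws with $\beta>0$ satisfy (2) only for normal diffusion, and that (6) is the exact range of superdiffusive exponents for ballistic flights. Theorem 1 applies to any chaotic sea of the perturbed pendulum of [1]. We do not prove that this pendulum has a sea of positive area, or that it satisfies (B).

For the value $\beta=1.13$ reported in [1], (6) gives $\alpha\approx0.465$ and (2) gives $0.435$, so the reported $\alpha=0.45$ does not separate them. The exceptional pair $(\alpha,\beta)\approx(0.43,1.67)$ of [2] lies in the range (6), but it was measured on the central peak. By (5), it can be asymptotic only if (B) fails. Since $a_n\ll n$, a numerical test of (5) should compare the peak at time $n$ with the variance at the earlier time $a_n$.

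## References

1. X. Leoncini, C. Chandre, O. Ourrad, Ergodicité, collage et transport anomal, C. R. Mécanique 336 (2008) 530–535.
2. L. Bouchara, O. Ourrad, S. Vaienti, X. Leoncini, Anomalous transport and observable average in the standard map, arXiv:1509.00798.
3. V. Zaburdaev, S. Denisov, J. Klafter, Lévy walks, Rev. Mod. Phys. 87 (2015).
4. S. Denisov, V. Zaburdaev, P. Hänggi, Lévy walks with velocity fluctuations, arXiv:1202.0683.
5. S. Gouëzel, I. Melbourne, Moment bounds and concentration inequalities for slowly mixing dynamical systems, Electron. J. Probab. 19 (2014).
6. I. Melbourne, F. Pène, D. Terhesiu, Multivariate stable mixing local limit theorem for intermittent diffeomorphisms and flows, arXiv:2610.15720.
7. J. Aaronson, M. Denker, Local limit theorems for partial sums of stationary sequences generated by Gibbs–Markov maps, Stoch. Dyn. 1 (2001).
8. R. D. Mauldin, M. Urbański, Gibbs states on the symbolic space over an infinite alphabet, Israel J. Math. 125 (2001).
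9. V. Climenhaga, S. Luzzatto, Y. Pesin, SRB measures and Young towers for surface diffeomorphisms, arXiv:1904.00034.
10. O. Sarig, Symbolic dynamics for surface diffeomorphisms with positive entropy, J. Amer. Math. Soc. 26 (2013); Bernoulli equilibrium states for surface diffeomorphisms, arXiv:1107.3711.
11. J. Buzzi, O. Sarig, Uniqueness of equilibrium measures for countable Markov shifts and multidimensional piecewise expanding maps, Ergodic Theory Dynam. Systems 23 (2003).
12. I. A. Ibragimov, Some limit theorems for stationary processes, Theory Probab. Appl. 7 (1962).
13. K. Yoshihara, Some estimates of the concentration function of sums of absolutely regular sequences, Yokohama Math. J. 27 (1979) 57–61.
14. L.-S. Young, Recurrence times and rates of mixing, Israel J. Math. 110 (1999).
15. O. Sarig, Subexponential decay of correlations, Invent. Math. 150 (2002) 629–653.
16. S. Gouëzel, Sharp polynomial estimates for the decay of correlations, Israel J. Math. 139 (2004).
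17. S. Gouëzel, Berry–Esseen theorem and local limit theorem for non uniformly expanding maps, Ann. Inst. H. Poincaré Probab. Statist. 41 (2005).
18. V. V. Petrov, *Sums of Independent Random Variables*, Springer, 1975, Chapter III.
19. P. S. Griffin, N. C. Jain, W. E. Pruitt, Approximate local limit theorems for laws outside domains of attraction, Ann. Probab. 12 (1984).
20. A. Katok, Bernoulli diffeomorphisms on surfaces, Ann. of Math. 110 (1979).
21. P. Berger, D. Turaev, On Herman's positive entropy conjecture, Adv. Math. 349 (2019).
22. Y. Pesin, S. Senti, K. Zhang, Thermodynamics of the Katok map, Ergodic Theory Dynam. Systems 39 (2019).
23. J. Palis, J.-C. Yoccoz, Implicit formalism for affine-like maps and parabolic composition, in *Global Analysis of Dynamical Systems*, IOP, 2001.
24. J. Moser, On the volume elements on a manifold, Trans. Amer. Math. Soc. 120 (1965).
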